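\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\XS}{\mathsf X}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rev}[1]{\widetilde{#1}}
\DeclareMathOperator{\Card}{Card}

\title{Palindromes in substitution shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer the question of Hof, Knill and Simon on palindromic
substitution shifts. We give a primitive morphism on three letters whose
shift contains arbitrarily long palindromes but cannot be obtained, even
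up to isomorphism, by iterating a morphism of class $\cP$ and then
applying another one. We prove that the answer is positive for primitive
morphisms with a nonsingular matrix, and for those of constant length.
We also prove that a primitive substitution shift contains arbitrarily
long palindromes as soon as its language is closed under reversal.
\end{abstract}

\tableofcontents

\section{Introduction}

Palindromes play a role in the spectral theory of substitution shifts.
Hof, Knill and Simon \cite{HKS} proved that when an aperiodic primitive
substitution shift contains arbitrarily long palindromes, the
Schr\"odinger operator attached to a generic point has purely singular
continuous spectrum. To produce such shifts, they introduced the
morphisms of class $\cP$, which have the form $a\mapsto pq_a$ with $p$
and the $q_a$ palindromes. They asked whether every palindromic shift
generated by a primitive morphism arises from a morphism of this form,
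or of the form $a\mapsto q_ap$. The expected positive answer became
known as the class $\cP$ conjecture.

The conjecture was proved for periodic shifts in \cite{ABCD}, for two
letters by Tan \cite{Tan}, for marked morphisms in \cite{LP} and for
non-degenerate exchanges of three intervals in \cite{MPS}. Labb\'e
\cite{Labbe} refuted a stronger reading, in which a given fixed point
must itself be fixed by a conjugate of a morphism of class $\cP$. His
example does not settle the question for shifts, because its shift is
generated by a morphism of class $\cP$ (Example~\ref{exLabbe}). Harju,
Vesti and Zamboni \cite{HVZ} studied a weaker reading, in which one
morphism is iterated and a second one is applied afterwards, both being
conjugate to morphisms of class $\cP$. They proved it for sequences of
finite palindromic defect. To our knowledge, both the question for
shifts and this weaker form have remained open.

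We show that both have a negative answer
(Theorem~\ref{thmCounter}). The counterexample has three letters, which
is the minimum by Tan's theorem. It remains a counterexample if one
allows non-primitive or erasing morphisms of class $\cP$, and if shifts
are considered up to isomorphism.

The matrix of this morphism is singular, and this cannot be avoided. We
prove the conjecture, on any alphabet, for primitive morphisms with a
nonsingular matrix, and also for those of constant length
(Theorem~\ref{thmPositive}). When moreover no eigenvalue of the
nonsingular matrix is a root of unity, or when the shift is dendric, a
power of the given morphism has a conjugate in class $\cP$
(Corollary~\ref{corStrong}). This covers irreducible Pisot substitutions
and regular exchanges of any number of intervals.

One consequence of the positive results of \cite{Tan} and \cite{LP}
turns out to need no additional hypothesis. We prove that a primitive
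substitution shift is palindromic if and only if its language is closed
under reversal (Theorem~\ref{thmReversal}).

We use notions and results of B\'eal, Perrin and Restivo \cite{BPR}.
They test a global property of a substitution shift, namely periodicity,
on its quasi-fixed points, which are the points whose orbit is preserved
by the morphism. Such points also appear in our proofs. The counterexample is
detected at one quasi-fixed point, whose long palindromes all lie far
from the origin. The positive results start from a quasi-fixed point
common to a morphism and to its mirror image. The analysis of growing
letters in \cite{BPR} is what allows us to exclude non-primitive and
erasing morphisms.

The sections are arranged as follows. Sections~\ref{secShifts}
and~\ref{secMorphisms} contain the definitions and the known results
that we use. Section~\ref{secSparse} gives the counterexample, and the
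later proofs do not depend on it. In Section~\ref{secMirror}, we show
that a power of the morphism differs from its mirror image by a constant
shift (Proposition~\ref{propAligned}). This is applied to closure under
reversal in Section~\ref{secReversal}, and to the positive cases of the
conjecture in Section~\ref{secPositive}.

\section{Shift spaces}\label{secShifts}

Our notation is that of \cite{BPR}. All alphabets are finite. For
$x\in A^\Z$, we write $x_{[i,j]}=x_i\cdots x_j$ and
$x_{[i,j)}=x_i\cdots x_{j-1}$. The two halves of $x$ are
$x^-=\cdots x_{-2}x_{-1}$ and $x^+=x_0x_1\cdots$, and we write
$x=x^-\cdot x^+$. The shift $S$ is given by $(Sx)_i=x_{i+1}$.

A \emph{shift space} is a closed set $X\subset A^\Z$ with $S(X)=X$. Its
\emph{language} $\cL(X)$ consists of the factors of its points. It is
\emph{aperiodic} if it has no periodic point. A nonempty shift space is
\emph{minimal} if all its orbits are dense. Equivalently, each word of
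$\cL(X)$ occurs in all long enough words of $\cL(X)$. In this case, each
word of $\cL(X)$ occurs in both halves of every point.

An \emph{isomorphism} of shift spaces is a homeomorphism $\pi$ commuting
with $S$. It has a \emph{radius}, that is, an integer $r$ such that
$\pi(x)_i$ is a function of the word $x_{[i-r,i+r]}$.

\paragraph{Palindromes}
The \emph{reversal} of $u=a_1\cdots a_n$ is $\rev u=a_n\cdots a_1$, and
$u$ is a \emph{palindrome} if $u=\rev u$. The empty word is a
palindrome. A shift space $X$ is \emph{palindromic} if $\cL(X)$ contains
infinitely many palindromes. It is \emph{closed under reversal} if
$u\in\cL(X)$ implies $\rev u\in\cL(X)$. A minimal palindromic shift is
closed under reversal, since each word of its language occurs in a
palindrome of the language.

A \emph{palindromic interval} of $x\in A^\Z$ is an interval $[i,j]$ such
that $x_{[i,j]}$ is a palindrome. We call $x$ \emph{sparse} if every
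integer belongs to only finitely many palindromic intervals of $x$.

\begin{example}\label{exPeriodic}
Let $X$ be the orbit of the periodic point $\cdots zz\cdot zz\cdots$,
and suppose that $X$ is closed under reversal. Then $z=pq$ and
$\rev z=qp$ for some words $p,q$, which must be palindromes. All words
$(pq)^np$ are palindromes. Thus $X$ is palindromic and has no sparse
point.
\end{example}

\paragraph{Special points}
A left-infinite sequence is \emph{right-special} in $X$ if it is the
common left half of two points $x,x'\in X$ with $x_0\ne x'_0$. A point
$x\in X$ is \emph{special} if $(S^ix)^-$ is right-special for some $i$.
This means that $x$ agrees on a left half-line with another point of
$X$. The next statement is well known (see for example \cite{DDMP}).

\begin{proposition}\label{propSpecial}
Let $X\subset A^\Z$ be a nonempty aperiodic shift space. Suppose that,
for some integer $C$, the language $\cL(X)$ has at most $Cn$ words of
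each length $n\ge1$. Then the special points of $X$ form a finite
nonempty set of orbits.
\end{proposition}
\begin{proof}
Since $X$ is aperiodic, it has words of every length with two right
extensions. By compactness, it has a right-special sequence. For
infinitely many $n$, the number of words increases by at most $C$ from
length $n$ to length $n+1$, so that at most $C$ words of length $n$ have
two right extensions. Hence there are at most $C$ right-special
sequences.

Let $x$ be special. The sequences $(S^ix)^-$ are distinct by
aperiodicity, so there is a largest $i$ such that $(S^ix)^-$ is
right-special. This sequence and the letter $x_i$ determine $S^ix$. Thus
there are at most $C\Card(A)$ orbits of special points.
\end{proof}

\section{Morphisms}\label{secMorphisms}

A morphism $\varphi\colon B^*\to A^*$ acts on $x\in B^\Z$ by
$\varphi(x)=\varphi(x^-)\cdot\varphi(x^+)$. When the result is two-sided
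infinite, the words $\varphi(x_i)$ occupy consecutive intervals
$[c_i,c_{i+1})$ with $c_0=0$. We call these intervals the \emph{blocks},
and the integers $c_i$ the \emph{cuts}. The morphism is
\emph{non-erasing} if no $\varphi(b)$ is empty, and of \emph{constant
length} if all $\varphi(b)$ have the same length.

\paragraph{Endomorphisms}
Let $\tau\colon B^*\to B^*$ be a morphism. The \emph{substitution shift}
$\XS(\tau)$ consists of the points of $B^\Z$ each factor of which occurs
in some $\tau^n(b)$ with $n\ge0$ and $b\in B$. A letter $b$ is
\emph{growing} if $|\tau^n(b)|$ is unbounded. The entry of index
$(b,b')$ of the matrix $M(\tau)$ counts the occurrences of $b'$ in
$\tau(b)$.

Given a second morphism $\psi\colon B^*\to A^*$, the pair $(\tau,\psi)$
is \emph{admissible} if $\psi(y)$ is two-sided infinite for all
$y\in\XS(\tau)$. The shifts of these points $\psi(y)$ then form a shift
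space $\XS(\tau,\psi)$.

We need three facts which hold for all endomorphisms. They are
Lemma~3.13 with Proposition~3.14, Lemma~3.11, and Corollary~4.5 of
\cite{BPR}.

\begin{proposition}\label{propBPR}
Let $\tau\colon B^*\to B^*$ be a morphism.
\begin{enumerate}
\item[\rm(i)] It maps $\XS(\tau)$ into itself, and every point of
$\XS(\tau)$ is a shift of $\tau(y)$ for some $y\in\XS(\tau)$.
\item[\rm(ii)] If $b$ is growing, then $|\tau^n(b)|$ tends to infinity.
\item[\rm(iii)] If $\XS(\tau)$ is aperiodic, each of its points contains
a growing letter.
\end{enumerate}
\end{proposition}

A morphism $\sigma\colon A^*\to A^*$ is \emph{primitive} if a power of
$M(\sigma)$ is positive. We exclude the identity on one letter, so that
all letters are growing. The first assertion below is classical
\cite{Queffelec}. The second follows from the recognizability theorem of
Moss\'e \cite{Mosse1992,Mosse1996}, as stated in
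\cite[Theorem~8.1]{BPR}.

\begin{theorem}\label{thmClassical}
Let $\sigma$ be primitive. The shift $\XS(\sigma)$ is minimal, and its
language contains all words $\sigma^j(a)$ and has $O(n)$ words of length
$n$. If $\XS(\sigma)$ is aperiodic, then $\sigma$ is injective on
$\XS(\sigma)$ and sends distinct orbits into distinct orbits.
\end{theorem}

The next lemma is used to change the morphism without changing the
shift.

\begin{lemma}\label{lemSameShift}
Let $\sigma,\tau\colon A^*\to A^*$ be morphisms, with $\sigma$ primitive
and $|\tau(a)|\ge2$ for all $a\in A$. If $\tau$ maps $\XS(\sigma)$ into
itself, then $\tau$ is primitive and $\XS(\tau)=\XS(\sigma)$.
\end{lemma}
\begin{proof}
The words $\tau^n(a)$ belong to the language of the minimal shift
$\XS(\sigma)$ and their lengths tend to infinity. Thus they eventually
contain every letter, and $\XS(\tau)$ is a nonempty subshift of
$\XS(\sigma)$.
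\end{proof}

\paragraph{Fixed points}
Let $\sigma$ be primitive. Following \cite[Section~5]{BPR}, a point $x$
is a \emph{quasi-fixed point} of $\sigma$ if $\sigma(x)$ is a shift of
$x$. We use two of the constructions described there.

First, suppose that $cd\in\cL(\XS(\sigma))$, that $\sigma(c)$ ends with
the letter $c$ and that $\sigma(d)$ begins with the letter $d$. The
words $\sigma^n(c)\cdot\sigma^n(d)$ then converge to a point
$\sigma^\omega(c\cdot d)$ of $\XS(\sigma)$ which is fixed by $\sigma$.
Its left half depends only on $c$.

Second, suppose that $\sigma(a)=uav$ with $u,v$ nonempty. Then
\begin{equation}\label{eqQuasi}
x=\cdots\sigma^2(u)\sigma(u)u\cdot av\sigma(v)\sigma^2(v)\cdots
\end{equation}
belongs to $\XS(\sigma)$ and satisfies $x=S^{|u|}\sigma(x)$.

\paragraph{The class $\cP$}
A morphism $\varphi\colon B^*\to A^*$ is of \emph{class $\cP$} if there
are palindromes $p$ and $q_b$, possibly empty, with $\varphi(b)=pq_b$
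for all $b\in B$. The \emph{mirror} $\rev\varphi$ of a morphism
$\varphi$ sends each letter $b$ to the reversal of $\varphi(b)$. The
reversal of $\varphi(u)$ is then $\rev\varphi(\rev u)$, and the mirror
of $\varphi\circ\psi$ is $\rev\varphi\circ\rev\psi$.

Let $F(A)$ be the free group on $A$. Two morphisms
$\varphi,\psi\colon B^*\to A^*$ are \emph{conjugate} if there is a
$g\in F(A)$ with $\varphi(b)g=g\psi(b)$ for all $b\in B$. This is an
equivalence relation, compatible with composition and with taking
mirrors. If some $\varphi(b)$ is nonempty, then $g$ or $g^{-1}$ is in
$A^*$. Indeed, the axis of $\varphi(b)$ in the Cayley tree is labeled by
positive letters and passes through $1$ and $g$. Thus this is the usual
conjugacy of morphisms. In particular, $\psi(x)$ is a shift of
$\varphi(x)$ whenever the latter is two-sided infinite.

We say that $\varphi$ is \emph{symmetric} if it is conjugate to
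$\rev\varphi$. The morphisms $b\mapsto pq_b$ and $b\mapsto q_bp$, with
$p,q_b$ palindromes, are symmetric. Conjugates and compositions of
symmetric morphisms are symmetric. The second part of the next lemma is
known (see \cite{Tan,LP}).

\begin{lemma}\label{lemSymmetric}
Let $\varphi\colon B^*\to A^*$ be symmetric.
\begin{enumerate}
\item[\rm(i)] If $x\in B^\Z$ and $\varphi(x)$ is two-sided infinite,
every nonempty block of $\varphi(x)$ is contained in a palindromic
interval.
\item[\rm(ii)] If $\varphi$ is non-erasing, it has a conjugate of class
$\cP$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $\varphi(u)w=w\rev\varphi(u)$ for all $u\in B^*$,
with $w\in A^*$. Whenever $|\varphi(u)|\ge|w|$, the word $w$ is a prefix
of $\varphi(u)$ and a suffix of its reversal $\rev\varphi(\rev u)$. Thus
$w$ is a palindrome, and so is each word $\varphi(b)w$. Every block of
$\varphi(x)$ is followed by $w$, which gives (i).

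For (ii), write $w=vp\rev v$ with $|p|\le1$. The word $\varphi(b)v$
begins with $v$, so the equations $\varphi(b)v=v\psi(b)$ define a
conjugate $\psi$ of $\varphi$. Since $\varphi(b)w=v\psi(b)p\rev v$ is a
palindrome, so is $\psi(b)p$. As $\psi(b)$ is nonempty, it has the form
$pq_b$ with $q_b$ a palindrome.

In the remaining case, $w\varphi(u)=\rev\varphi(u)w$ for all $u$. Then
(i) follows in the same way from the palindromes $w\varphi(b)$, and (ii)
follows from the first case applied to $\rev\varphi$.
\end{proof}

\begin{example}\label{exLabbe}
The morphism of \cite{Labbe} is
$\gamma\colon a\mapsto aca,\ b\mapsto cab,\ c\mapsto b$. Labb\'e's
theorem implies that no power of $\gamma$ has a conjugate of class
$\cP$. Consider however the morphism
\[
\tau\colon a\mapsto bacacab,\quad b\mapsto acabaca,\quad c\mapsto aca,
\]
which is of class $\cP$. With $z=bacacab$, one has
$\tau(u)z=z\gamma^2(u)$ for $u=ab$ and $u=ac$. Every point $x$ of
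$\XS(\gamma)$ is a product of these two words, so $\tau(x)$ is a shift
of $\gamma^2(x)$. Hence $\XS(\gamma)=\XS(\tau)$ by
Lemma~\ref{lemSameShift}.
\end{example}

\section{Sparse points}\label{secSparse}

We now give the counterexample. Consider the following word of length
$30$ and its reversal:
\begin{align*}
U&=a^2\,c\,a\,b^5\,a\,b^2\,a^5\,b\,a^2\,b^5\,c\,b\,a^3,\\
\rev U&=a^3\,b\,c\,b^5\,a^2\,b\,a^5\,b^2\,a\,b^5\,a\,c\,a^2.
\end{align*}

\begin{theorem}\label{thmCounter}
The morphism
\[
\sigma\colon a\mapsto U,\quad b\mapsto\rev U,\quad c\mapsto U\rev U
\]
is primitive and $\XS(\sigma)$ is palindromic. There is no admissible
pair $(\tau,\psi)$ of symmetric morphisms such that $\XS(\tau,\psi)$ is
equal, or even isomorphic, to $\XS(\sigma)$.
\end{theorem}

Taking for $\psi$ the identity, we see that no morphism of the form
$a\mapsto pq_a$ or $a\mapsto q_ap$, with $p,q_a$ palindromes, generates
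$\XS(\sigma)$. The proof rests on the following obstruction.

\begin{proposition}\label{propNoSparse}
Let $(\tau,\psi)$ be an admissible pair of symmetric morphisms. If
$\XS(\tau,\psi)$ is aperiodic, it has no sparse point.
\end{proposition}
\begin{proof}
Set $L=\cL(\XS(\tau))$ and $\psi_n=\psi\circ\tau^n$. The shift
$\XS(\tau)$ is aperiodic, since $\psi$ sends periodic points to periodic
points. By Proposition~\ref{propBPR}(iii) and compactness, the words of
$L$ without growing letters have bounded length. Hence there is a $D$
such that $|\psi_n(u)|\le D$ for all these words $u$ and all $n$.

By admissibility and compactness, the words of $L$ erased by $\psi$ also
have bounded length. For a growing letter $b\in L$, the words
$\tau^n(b)$ are in $L$ and their lengths tend to infinity. Therefore
$|\psi_n(b)|$ tends to infinity.

Let $x\in\XS(\tau,\psi)$ and let $n$ be large. By
Proposition~\ref{propBPR}(i), the point $x$ is a shift of $\psi_n(y)$
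for some $y\in\XS(\tau)$. In the resulting division of $x$ into blocks,
the block of some growing letter meets $[0,D]$, by the choice of $D$.
Since $\psi_n$ is symmetric, this block lies in a palindromic interval
by Lemma~\ref{lemSymmetric}. Thus arbitrarily long palindromic intervals
meet $[0,D]$, and $x$ is not sparse.
\end{proof}

\paragraph{A binary morphism}
In the rest of this section, $\sigma$ is the morphism of
Theorem~\ref{thmCounter} and $X=\XS(\sigma)$. It is primitive because
$U$ contains all three letters. We have $\sigma=\varphi\circ\beta$ with
\[
\beta\colon a\mapsto0,\ b\mapsto1,\ c\mapsto01,
\qquad
\varphi\colon0\mapsto U,\ 1\mapsto\rev U.
\]
For a binary word $u$, let $u^\dagger$ be the word obtained from
$\rev u$ by exchanging $0$ and $1$. The word $u$ is an
\emph{antipalindrome} if $u=u^\dagger$. Let
$\mu\colon0\mapsto V,\ 1\mapsto V^\dagger$ be the morphism of constant
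length $32$ given by
\begin{align*}
V&=0\;1^5\,0\;1^2\,0^5\,1\;0^2\,1^5\,0\;1^2\,0^6\,1,\\
V^\dagger&=0\;1^6\,0^2\,1\;0^5\,1^2\,0\;1^5\,0^2\,1\;0^5\,1.
\end{align*}
Binary morphisms of this general form are studied in \cite{AMP}. For
every binary word $u$,
\begin{equation}\label{eqDagger}
\mu(u^\dagger)=\mu(u)^\dagger,
\qquad
\varphi(u^\dagger)=\rev{\varphi(u)}.
\end{equation}

\begin{lemma}\label{lemBinary}
The morphism $\mu$ is primitive and $X=\XS(\mu,\varphi)$. The shift $X$
is palindromic.
\end{lemma}
\begin{proof}
The morphism $\theta=\beta\circ\varphi$ is given by
\begin{align*}
\theta(0)=\beta(U)
&=0001\;\;0\;1^5\,0\;1^2\,0^5\,1\;0^2\,1^5\,0\;1^2\,0^3,\\
\theta(1)=\beta(\rev U)
&=0001\;\;0\;1^6\,0^2\,1\;0^5\,1^2\,0\;1^5\,0^2\,1\;0^2.
\end{align*}
It is primitive, and we read on these expressions that
\begin{equation}\label{eqThetaMu}
\theta(d)\,0001=0001\,\mu(d)\qquad(d=0,1).
\end{equation}
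By Lemma~\ref{lemSameShift}, $\mu$ is primitive and
$\XS(\mu)=\XS(\theta)$. The words $\varphi(\theta^n(0))$ and
$\varphi(\theta^n(1))$ are $\sigma^{n+1}(a)$ and $\sigma^{n+1}(b)$. Thus
$\XS(\mu,\varphi)\subset X$, with equality by minimality. Finally, $01$
is an antipalindrome which occurs in $V$. By \eqref{eqDagger}, the words
$\varphi(\mu^n(01))$ are palindromes of $\cL(X)$.
\end{proof}

The blocks of $\varphi$ and $\mu$ are easy to locate. A \emph{run} is a
maximal interval on which a sequence is constant.
\begin{enumerate}
\item[(a)] In a product of words $U$ and $\rev U$, these two words occur
only as blocks. Indeed, the two letters $c$ of $U$ are followed in $U$
by $ab$ and $ba$, while those of $\rev U$ are followed in $\rev U$ by
$bb$ and $aa$.
\item[(b)] In a product of words $V$ and $V^\dagger$, no run crosses a
cut, since both words begin with $0$ and end with $1$. The lengths of
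the runs of a block are
\[
1,5,1,2,5,1,2,5,1,2,6,1,
\]
in this order or in the opposite one. Thus two consecutive runs have the
same length exactly when a cut separates them. The shorter of two
consecutive runs has length at most $2$.
\end{enumerate}

\paragraph{A quasi-fixed point}
Write $V=u0v$ with $u=0\,1^5\,0\,1^2\,0^3$, which has length $12$. Let
$y\in\XS(\mu)$ be the quasi-fixed point of $\mu$ given by
\eqref{eqQuasi}. Since $y=S^{12}\mu(y)$, it is divided into blocks
$\mu(y_p)$ beginning at the cuts $32p-12$. Moreover
$y_{[-3,3]}=0000010$.

\begin{lemma}\label{lemSparse}
The point $\varphi(y)$ of $X$ is sparse.
\end{lemma}
\begin{proof}
Antipalindromes have even length. For $p\in\Z$, let $r(p)$ be the
supremum of the $r\ge0$ such that $y_{[p-r,p+r)}$ is an antipalindrome.
It is the length of the longest common prefix of
\[
y_py_{p+1}\cdots\qquad\mbox{and}\qquad
y_{p-1}^\dagger y_{p-2}^\dagger\cdots.
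\]
By \eqref{eqDagger}, the two sequences attached to $32p-12$ are the
images by $\mu$ of those attached to $p$. The longest common prefix of
$V$ and $V^\dagger$ is $01^5$. Hence
\begin{equation}\label{eqRadius}
r(32p-12)=32\,r(p)+6.
\end{equation}
We claim that for all $p\in\Z$,
\begin{equation}\label{eqBound}
31\,r(p)+6\le\tfrac67\,|31p-12|.
\end{equation}

Suppose first that $p$ is not a cut. If $y_{p-1}=y_p$, then $r(p)=0$.
Otherwise, by (b), $p$ separates two runs of different lengths, and
$r(p)$ is the smaller length. Thus $r(p)\le2$. For $|p|\ge3$, we obtain
\eqref{eqBound} from $68\le\frac67\cdot81$. For $-2\le p\le1$, we have
$r(p)=0$ and $6\le\frac67\cdot12$. Finally $r(2)=1$ and
$37\le\frac67\cdot50$.

Suppose next that $p=32p'-12$. Then $31p-12=32(31p'-12)$, and
\eqref{eqRadius} gives $31r(p)+6=32(31r(p')+6)$. The claim follows by
induction on the positive integer $|31p-12|$.

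By \eqref{eqBound}, every $r(p)$ is finite and $|p|-r(p)$ tends to
infinity with $|p|$. Thus a finite set of integers meets only finitely
many intervals $[i,j]$ such that $y_{[i,j]}$ is an antipalindrome.

Now fix $s\in\Z$, and let $I$ be a palindromic interval of $\varphi(y)$
of length at least $60$ containing $s$. The blocks contained in $I$ are
those of a nonempty factor $y_{[i,j]}$. By (a), the reflection of $I$
sends each of these blocks to a block. So $\varphi(y_{[i,j]})$ is a
palindrome. By \eqref{eqDagger} and the injectivity of $\varphi$, the
word $y_{[i,j]}$ is an antipalindrome. The interval $[i,j]$ is at
distance at most $1$ from $\lfloor s/30\rfloor$. This leaves finitely
many choices for $[i,j]$, and hence for $I$.
\end{proof}

By Example~\ref{exPeriodic}, the shift $X$ is aperiodic. Together with
Proposition~\ref{propNoSparse}, this already shows that $X$ is not equal
to any of the shifts $\XS(\tau,\psi)$ of Theorem~\ref{thmCounter}. To
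deal with isomorphisms, we determine the automorphisms of $X$ from its
special points, by the method of \cite{DDMP}.

\begin{lemma}\label{lemAut}
Every automorphism of $X$ is a power of $S$.
\end{lemma}
\begin{proof}
Let $z,z'\in X$ satisfy $z^-=z'^-$ and $z_0\ne z'_0$. Such a pair exists
by Proposition~\ref{propSpecial}. Write $z=S^j\varphi(t)$ and
$z'=S^{j'}\varphi(t')$ with $t,t'\in\XS(\mu)$ and $0\le j,j'<30$. By
(a), we have $j=j'$ and $t^-=t'^-$. Then $t_0\ne t'_0$, and $j$ is the
length of the longest common prefix $aa$ of $U$ and $\rev U$. Thus
$z^-=\varphi(t^-)aa$, where $t^-$ is right-special in $\XS(\mu)$.

The same argument, using (b), shows that each right-special sequence of
$\XS(\mu)$ is the image by $\mu$ of a right-special sequence, followed
by $e=01^5$. By iteration, $t^-=\cdots\mu^2(e)\mu(e)e$. Therefore $z^-$
is the only right-special sequence of $X$.

Let $\alpha$ be an automorphism of $X$. The points $\alpha(z)$ and
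$\alpha(z')$ are distinct and agree on a left half-line. Hence
$(S^i\alpha(z))^-=z^-$ for some $i$. The map $S^i\circ\alpha$ has a
radius, and every word of $\cL(X)$ occurs in $z^-$. It follows that
$S^i\circ\alpha$ is the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCounter}]
We have seen that $\sigma$ is primitive and that $X$ is palindromic.
Suppose that $\pi$ is an isomorphism, of radius $r$, from
$Z=\XS(\tau,\psi)$ onto $X$. Then $Z$ is minimal and aperiodic. By
Proposition~\ref{propNoSparse}, it has no sparse point. In particular it
is palindromic, and thus closed under reversal.

The map $R$ defined by $(Rx)_i=x_{-i}$ therefore preserves $X$ and $Z$,
and $\pi R\pi^{-1}R$ is an automorphism of $X$. By Lemma~\ref{lemAut},
we have $\pi R=S^jR\pi$ for some $j\in\Z$.

Set $x=\varphi(y)$ and $z=\pi^{-1}(x)$. If $[s,t]$ is a palindromic
interval of $z$, then $z$ and $S^{-s-t}Rz$ agree on $[s,t]$. Applying
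$\pi$, we obtain
\[
x_i=x_{s+t-j-i}\qquad(s+r\le i\le t-r).
\]
So $[s+r+|j|,\ t-r-|j|-j]$ is a palindromic interval of $x$ when it is
nonempty. Since $z$ is not sparse, arbitrarily long palindromic
intervals of $x$ meet a fixed finite set. This contradicts
Lemma~\ref{lemSparse}.
\end{proof}

\section{Mirror morphisms}\label{secMirror}

Throughout this section, $\sigma\colon A^*\to A^*$ is any primitive
morphism such that $X=\XS(\sigma)$ is aperiodic and closed under
reversal. Then $\rev\sigma$ has the same matrix as $\sigma$, and
$\XS(\rev\sigma)=X$. Comparing these two morphisms is the approach taken
by Tan \cite{Tan} on two letters.

We say that $\sigma$ is \emph{aligned}, with \emph{offset} $k\ge0$, if
\[
\rev\sigma(x)=S^k\sigma(x)\qquad\mbox{for all }x\in X.
\]

\begin{proposition}\label{propAligned}
Some power of $\sigma$ or of $\rev\sigma$ is aligned. If $\sigma$ is
aligned with offset $k$, then for every $j\ge1$ the morphism $\sigma^j$
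is aligned with offset at least $jk$.
\end{proposition}

The proof uses the action of a morphism on the orbits of special points,
a device which is familiar for tiling spaces (see \cite{BD}).

\begin{proof}
For $n\ge1$ and $k\in\Z$, consider the set of $x\in X$ such that
$\rev\sigma^n(x)=S^k\sigma^n(x)$. It is closed. It is invariant under
$S$, because $\sigma^n(a)$ and $\rev\sigma^n(a)$ have the same length
for each letter $a$. By minimality, this equation holds everywhere as
soon as it holds at one point.

If $x\ne x'$ have the same left half, then $\sigma(x)$ and $\sigma(x')$
have the same left half, and they are distinct by
Theorem~\ref{thmClassical}. So $\sigma$ sends special points to special
points. By Proposition~\ref{propSpecial} and
Theorem~\ref{thmClassical}, it permutes the finite nonempty set of their
orbits. The same is true of $\rev\sigma$. For a suitable $n$, a special
point $x$ is therefore a quasi-fixed point of both $\sigma^n$ and
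$\rev\sigma^n$. Thus $\rev\sigma^n(x)=S^k\sigma^n(x)$ for some $k\in\Z$.
According to the sign of $k$, either $\sigma^n$ or $\rev\sigma^n$ is
aligned.

For the second assertion, suppose that $\sigma$ and $\sigma^j$ are
aligned with offsets $k$ and $k_j$. For any $x\in X$,
\[
\rev\sigma^{j+1}(x)=S^k\sigma\bigl(S^{k_j}\sigma^j(x)\bigr)
=S^{k+\ell}\sigma^{j+1}(x),
\]
where $\ell$ is the length of the image by $\sigma$ of a word of length
$k_j$. Since $\ell\ge k_j$, the result follows by induction and the
first paragraph.
\end{proof}

\begin{example}
The Fibonacci morphism $a\mapsto ab,\ b\mapsto a$ is aligned with offset
$1$. For the morphism $\sigma$ of Theorem~\ref{thmCounter}, set
$z=\varphi(00010111)$. Equations \eqref{eqDagger} and \eqref{eqThetaMu}
give $\sigma(u)z=z\rev\sigma(u)$ for $u=U$ and $u=\rev U$. Thus this
morphism is aligned with offset $240$, which is much larger than the
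lengths of the images of the letters.
\end{example}

\paragraph{Overlaps}
Let $\sigma$ be aligned with offset $k$. The \emph{overlap} at $x\in X$
is the word
\[
w(x)=\sigma(x)_{[0,k)}=\rev\sigma(x)_{[-k,0)}.
\]
Reading a prefix of $\sigma(x^+)$ in two ways (Figure~\ref{figOverlap}),
we obtain for $i\ge0$
\begin{equation}\label{eqOverlap}
\sigma(x_{[0,i)})\,w(S^ix)=w(x)\,\rev\sigma(x_{[0,i)}).
\end{equation}
The two expressions of the overlap also show that, for $x,x'\in X$,
\begin{equation}\label{eqOverlapRev}
x'_{[0,k)}=\rev{x_{[-k,0)}}\quad\mbox{implies}\quad w(x')=\rev{w(x)}.
\end{equation}

\begin{figure}[hbt]
\centering
\begin{tikzpicture}
\draw (0,0.6) rectangle (5,1.2);
\draw (5,0.6) rectangle (7,1.2);
\draw (0,0) rectangle (2,0.6);
\draw (2,0) rectangle (7,0.6);
\node at (2.5,0.9) {$\sigma(x_{[0,i)})$};
\node at (6,0.9) {$w(S^ix)$};
\node at (1,0.3) {$w(x)$};
\node at (4.5,0.3) {$\rev\sigma(x_{[0,i)})$};
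\end{tikzpicture}
\caption{The overlaps at $x$ and $S^ix$.}\label{figOverlap}
\end{figure}

A positive offset restricts the two-sided fixed points of the powers of
$\sigma$, and through them the first letters of the images.

\begin{lemma}\label{lemFirst}
Let $\sigma$ be aligned with a positive offset. There is an $e\ge1$ such
that $\sigma^e(x_{i-1})$ and $\sigma^e(x_{i+1})$ have the same first
letter for all $x\in X$ and $i\in\Z$.
\end{lemma}
\begin{proof}
Let $f(a)$ and $l(a)$ be the first and the last letter of $\rho(a)$,
where $\rho=\sigma^e$. We choose $e$ so that the maps
$f,l\colon A\to A$ are idempotent. The morphism $\rho$ is aligned with
an offset $k>0$.

Let $ab$ and $ab'$ be words of length $2$ in $\cL(X)$. Then $l(a)f(b)$
and $l(a)f(b')$ are in $\cL(X)$, and
\[
z=\rho^\omega(l(a)\cdot f(b)),\qquad z'=\rho^\omega(l(a)\cdot f(b'))
\]
are fixed points of $\rho$ in $X$ with the same left half. Hence
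$\rev\rho(z)=S^kz$ and $\rev\rho(z')=S^kz'$ also have the same left
half. Since $k>0$, this gives $z_0=z'_0$, that is, $f(b)=f(b')$.

Since $X$ is closed under reversal, this applies to the words
$x_ix_{i-1}$ and $x_ix_{i+1}$.
\end{proof}

\section{Closure under reversal}\label{secReversal}

A minimal shift can be closed under reversal without being palindromic
\cite{BBCF}. This does not happen for primitive morphisms on two letters
\cite{Tan}, nor for primitive marked morphisms \cite{LP}. We remove
these restrictions.

\begin{theorem}\label{thmReversal}
Let $\sigma$ be a primitive morphism. The shift $\XS(\sigma)$ is
palindromic if and only if it is closed under reversal.
\end{theorem}

In the absence of long palindromes, one can choose an orientation for
each long word. The next lemma counts, with signs, the changes of
orientation along a sequence.

\begin{lemma}\label{lemHeight}
Let $m\ge1$ and let $y\in A^\Z$ have no palindromic factor of length $m$
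or $m+1$. There is a map $W\colon\Z\to\Z$ with the following properties.
\begin{enumerate}
\item[\rm(i)] If $s\le t$ and $y_{[s',t'+m)}$ is the reversal of
$y_{[s,t+m)}$, then $W(t')-W(s')=W(s)-W(t)$.
\item[\rm(ii)] If $y_{[s',s'+m)}$ is the reversal of $y_{[s,s+m)}$, then
$W(s')-W(s)$ is odd.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a lexicographic order. For a word $u$ which is not a palindrome, set
$o(u)=1$ if $u<\rev u$ and $o(u)=-1$ otherwise. Thus $o(\rev u)=-o(u)$.
Let $u$ be a factor of $y$ of length $m+1$, or the reversal of such a
factor, and let $u',u''$ be its prefix and its suffix of length $m$. Set
\[
h(u)=\begin{cases}
o(u)&\mbox{if }o(u')\ne o(u''),\\
0&\mbox{otherwise.}
\end{cases}
\]
Then $h(\rev u)=-h(u)$. Define $W$ by $W(0)=0$ and
$W(s+1)-W(s)=h(y_{[s,s+m]})$.

For $s\le t$, the difference $W(t)-W(s)$ is the sum of $h$ over the
occurrences of factors of length $m+1$ in $y_{[s,t+m)}$. This gives (i).
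The parity of $W(s)$ changes exactly when $o(y_{[s,s+m)})$ changes,
which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmReversal}]
The condition is necessary by minimality. Conversely, let
$X=\XS(\sigma)$ be closed under reversal. By Example~\ref{exPeriodic},
we may suppose that $X$ is aperiodic. By Proposition~\ref{propAligned},
we may then suppose that $\sigma$ is aligned. If the offset is $0$, then
$\sigma=\rev\sigma$ and all words $\sigma^n(a)$ are palindromes.

Let the offset be positive and suppose, for a contradiction, that
$\cL(X)$ has no palindrome of length $m$ or $m+1$, for some $m\ge1$. We
replace $\sigma$ by a large power. By Proposition~\ref{propAligned}, its
offset $k$ is then at least $m$. By Lemma~\ref{lemFirst}, the words
$\sigma(x_{i-1})$ and $\sigma(x_{i+1})$ have a common prefix of length
$m$, for all $x\in X$ and $i\in\Z$.

Fix $x\in X$. Let $c_i$ be the cuts of $y=\sigma(x)$, let $W$ be given
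by Lemma~\ref{lemHeight}, and set $d=k-m$. For a given $i$, let $p$ be
the common prefix of length $m$ of $\sigma(x_{i-1})$ and
$\sigma(x_{i+1})$. The word $\rev\sigma(x_{i-1})$ ends with $\rev p$.
Since $S^ky=\rev\sigma(x)$, we have
\[
y_{[c_i,\,c_{i+1}+m)}=\sigma(x_i)\,p,
\qquad
y_{[c_i+d,\,c_{i+1}+d+m)}=\rev p\;\rev\sigma(x_i).
\]
These words are reversals of each other. By Lemma~\ref{lemHeight}(i),
the sum $W(c_i)+W(c_i+d)$ does not depend on $i$. Thus, for all $i$,
\begin{equation}\label{eqSum}
W(c_i)+W(c_i+d)=W(0)+W(d).
\end{equation}

The reversal of $x_{[-k,0)}$ occurs in $x$, say at position $n$. By
\eqref{eqOverlapRev}, the word $y_{[c_n,c_n+k)}$ is the reversal of
$y_{[0,k)}$. By Lemma~\ref{lemHeight}(i) again,
\begin{equation}\label{eqDiff}
W(c_n+d)-W(c_n)=W(0)-W(d).
\end{equation}
Equations \eqref{eqSum} and \eqref{eqDiff} give $W(c_n)=W(d)$. But
$y_{[c_n,c_n+m)}$ is the reversal of $y_{[d,d+m)}$. This contradicts
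Lemma~\ref{lemHeight}(ii).
\end{proof}

\section{Nonsingular morphisms}\label{secPositive}

We turn to the cases in which the question of Hof, Knill and Simon has a
positive answer.

\begin{theorem}\label{thmPositive}
Let $\sigma\colon A^*\to A^*$ be a primitive morphism such that
$\XS(\sigma)$ is palindromic. If $M(\sigma)$ is nonsingular, or if
$\sigma$ has constant length, then $\XS(\sigma)=\XS(\tau)$ for a
primitive morphism $\tau$ of class $\cP$.
\end{theorem}

Both cases are reduced to the following criterion.

\begin{lemma}\label{lemCriterion}
Let $\sigma$ be an aligned morphism as in Section~\ref{secMirror}, with
$|\sigma(a)|\ge3$ for all $a\in A$. If the overlap $w(x)$ depends only
on $x_0$, then $\XS(\sigma)=\XS(\tau)$ for a primitive morphism $\tau$
of class $\cP$.
\end{lemma}
\begin{proof}
Let $k$ be the offset, and write $w_a=w(x)$ when $x_0=a$. By
\eqref{eqOverlapRev} and closure under reversal, $w_{x_{i+1}}$ is the
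reversal of $w_{x_i}$. So there is a word $w$ such that the overlaps
alternate between $w$ and $\rev w$ along every point. By
\eqref{eqOverlap}, the word
\[
P_a=\sigma(a)\,\rev{w_a}=w_a\,\rev\sigma(a)
\]
is a palindrome. If $w=\rev w$, then $\sigma$ is symmetric, and we
conclude by Lemmas~\ref{lemSymmetric} and~\ref{lemSameShift}.

Otherwise, set $d_a=\lfloor k/2\rfloor$ if $w_a=w$, and
$d_a=\lceil k/2\rceil$ if $w_a=\rev w$. Let $\tau(a)$ be obtained from
$P_a$ by deleting $d_a$ letters at each end. It is a palindrome of
length at least $|\sigma(a)|-1\ge2$, so $\tau$ is of class $\cP$.

Let $x\in\XS(\sigma)$ and let $c_i$ be the cuts of $\sigma(x)$. The word
$P_{x_i}$ occupies $[c_i,c_{i+1}+k)$ in $\sigma(x)$. Since
$d_{x_i}+d_{x_{i+1}}=k$, the word $\tau(x_i)$ occupies
$[c_i+d_{x_i},\,c_{i+1}+d_{x_{i+1}})$. These intervals are consecutive,
so $\tau(x)$ is a shift of $\sigma(x)$. We conclude by
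Lemma~\ref{lemSameShift}.
\end{proof}

\paragraph{Weights}
A \emph{weight} is a homomorphism $h\colon F(A)\to\Z$. It is
\emph{bounded} on a shift space $X\subset A^\Z$ if $h(\cL(X))$ is
finite. The next lemma is a form of the classical fact that a function
with bounded sums on a minimal system is a coboundary (see
\cite{DurandPerrin}).

\begin{lemma}\label{lemWeight}
Let $h$ be a bounded weight on a minimal shift $X$. There is an $N$ such
that $h(x_{[i,j)})=0$ whenever $x\in X$, $i\le j$ and
$x_{[i,i+N)}=x_{[j,j+N)}$.
\end{lemma}
\begin{proof}
Choose $z\in\cL(X)$ with $|h(z)|$ maximal. We may suppose $h(z)\ge0$.
Let $N$ be such that every word of length $N$ in $\cL(X)$ contains $z$.
For $x\in X$, let $H\colon\Z\to\Z$ satisfy $H(i+1)-H(i)=h(x_i)$. Any two
values of $H$ differ by at most $h(z)$. So $H$ takes its minimum at
every position where an occurrence of $z$ begins. If
$x_{[i,i+N)}=x_{[j,j+N)}=uzv$, we obtain $H(i)+h(u)=H(j)+h(u)$, whence
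the result.
\end{proof}

We also use the lower central series $F_1=F(A)$, $F_{c+1}=[F_c,F(A)]$.
By the theorems of Magnus and Witt, the intersection of the $F_c$ is
trivial and each $F_c/F_{c+1}$ is a free abelian group of finite rank
\cite[Chapter~5]{MKS}.

\begin{lemma}\label{lemMagnus}
Let $X\subset A^\Z$ be minimal and let $x\in X$. Let $\alpha,\alpha'$ be
distinct endomorphisms of $F(A)$ such that $\alpha(u)^{-1}\alpha'(u)$
takes finitely many values on the prefixes $u$ of $x^+$. Then there is a
nonzero bounded weight on $X$ which vanishes on every letter $a$ with
$\alpha(a)=\alpha'(a)$.
\end{lemma}
\begin{proof}
Set $\delta(g)=\alpha(g)^{-1}\alpha'(g)$. Let $c$ be the largest integer
such that $\delta(g)\in F_c$ for all $g\in F(A)$. We have
\[
\delta(gg')=\alpha(g')^{-1}\delta(g)\alpha(g')\,\delta(g'),
\]
and $F_c$ is central modulo $F_{c+1}$. So $\delta$ induces a nonzero
homomorphism from $F(A)$ to $F_c/F_{c+1}$. Composing it with a suitable
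coordinate, we obtain a nonzero weight $h$ which vanishes wherever
$\alpha$ and $\alpha'$ agree. It is bounded on the prefixes of $x^+$,
and thus on the factors of $x^+$, which form $\cL(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmPositive}]
The shift $X=\XS(\sigma)$ is closed under reversal. If it is periodic,
let $p,q$ be as in Example~\ref{exPeriodic} and take $\tau(a)=p\,qpq$
for all $a\in A$.

Let $X$ be aperiodic. Replacing $\sigma$ by a power of $\sigma$ or
$\rev\sigma$ changes neither $X$ nor the hypotheses. By
Proposition~\ref{propAligned}, we may suppose that $\sigma$ is aligned,
with offset $k$, and that all $\sigma(a)$ have length at least $3$. If
$k=0$, then $\sigma=\rev\sigma$ is of class $\cP$. So let $k>0$. Passing
to a further power, we may take $e=1$ in Lemma~\ref{lemFirst}.

Fix $x\in X$ and set $w_i=w(S^ix)$. The overlap at a point depends only
on its coordinates in $[0,k)$, and every word of $\cL(X)$ occurs in
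$x^+$. By Lemma~\ref{lemCriterion}, it is thus enough to show that, for
$i\ge0$, the word $w_i$ depends only on $x_i$.

Suppose first that $\sigma$ has constant length $q$. If $k\ge q$, then
$\sigma(x_i)$ is the prefix of length $q$ of $w_i$. By
\eqref{eqOverlap}, $w_i$ determines $w_{i+1}$. So $\sigma(x^+)$ is
eventually periodic, which is impossible. Hence $k<q$, and $w_i$ is the
prefix of length $k$ of $\sigma(x_i)$.

Suppose now that $M(\sigma)$ is nonsingular. For each $j$, the map
$h\mapsto h\circ\sigma^j$ is then injective on weights. Let $f(a)$ be
the first letter of $\sigma(a)$. By Lemma~\ref{lemFirst}, $f(x_i)$
depends only on the parity of $i$.

The bounded weights on $X$ form a finitely generated abelian group, so
one integer $N$ satisfies Lemma~\ref{lemWeight} for all of them. Choose
$j$ such that $|\sigma^{j-1}(a)|\ge N$ for all $a$. If
$f(x_i)=f(x_{i'})$, then $\sigma^j(x_i)$ and $\sigma^j(x_{i'})$ have a
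common prefix of length $N$. Applying Lemma~\ref{lemWeight} to
$\sigma^j(x)$, we find for every bounded weight $h$ that
\begin{equation}\label{eqVanish}
h(\sigma^j(x_{[i,i')}))=0
\qquad\mbox{if $i\le i'$ and $f(x_i)=f(x_{i'})$.}
\end{equation}
There are two cases.

\smallskip
\noindent Case 1. We have $f(x_0)=f(x_1)$. Then \eqref{eqVanish} gives
$h\circ\sigma^j=0$, so every bounded weight is zero. Let
$\alpha(g)=w_0\rev\sigma(g)w_0^{-1}$. By \eqref{eqOverlap},
\begin{equation}\label{eqCaseOne}
\sigma(x_{[0,i)})^{-1}\alpha(x_{[0,i)})=w_iw_0^{-1},
\end{equation}
which takes finitely many values. By Lemma~\ref{lemMagnus}, we have
$\alpha=\sigma$, and thus $w_i=w_0$ for all $i\ge0$.

\smallskip
\noindent Case 2. We have $f(x_0)\ne f(x_1)$. Then $A$ is the disjoint
union of the sets $A_0$ and $A_1$ of letters occurring at the even and
at the odd positions of $x$. The weight $\eta$ equal to $1$ on $A_0$ and
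to $-1$ on $A_1$ is bounded. By \eqref{eqVanish} with $i'=i+2$, the
weight $h\circ\sigma^j$ is a multiple of $\eta$ for every bounded $h$.
So the group of bounded weights has rank one, and it consists of the
multiples of $\eta$. In particular, a nonzero bounded weight vanishes on
no letter.

Define an endomorphism $\alpha$ of $F(A)$ by
\[
\alpha(a)=\begin{cases}
w_0\,\rev\sigma(a)\,w_1^{-1}&\mbox{if }a\in A_0,\\
w_1\,\rev\sigma(a)\,w_0^{-1}&\mbox{if }a\in A_1.
\end{cases}
\]
By \eqref{eqOverlap},
\[
\sigma(x_{[0,i)})^{-1}\alpha(x_{[0,i)})=w_i\,w_{i\bmod2}^{-1},
\]
which takes finitely many values. For $i=1$, this shows that
$\alpha(x_0)=\sigma(x_0)$. By Lemma~\ref{lemMagnus}, we must have
$\alpha=\sigma$. Thus $w_i=w_{i\bmod2}$ for all $i\ge0$, and this word
depends only on $x_i$.
\end{proof}

\paragraph{Conjugates of powers}
When there is no nonzero bounded weight, the morphism $\tau$ can be
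chosen conjugate to a power of $\sigma$. This is the form in which the
conjecture is proved in \cite{Tan}, \cite{LP} and \cite{MPS}.

A shift space $X$ is \emph{dendric} if, for each $u\in\cL(X)$, the pairs
of letters $(a,b)$ with $aub\in\cL(X)$ are the edges of a tree on the
disjoint union of the left and right extensions of $u$. Arnoux--Rauzy
shifts and natural codings of regular interval exchanges are dendric
(see \cite{DurandPerrin}).

\begin{corollary}\label{corStrong}
Let $\sigma$ be primitive, with $X=\XS(\sigma)$ aperiodic and
palindromic. If every bounded weight on $X$ is zero, then a power of
$\sigma$ has a conjugate of class $\cP$. This holds in particular in the
following cases.
\begin{enumerate}
\item[\rm(i)] No eigenvalue of $M(\sigma)$ is zero or a root of unity.
\item[\rm(ii)] The shift $X$ is dendric.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\rho$ be an aligned power of $\sigma$ or $\rev\sigma$. Equation
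\eqref{eqCaseOne} uses only \eqref{eqOverlap}, so it holds for $\rho$.
By Lemma~\ref{lemMagnus}, $\rho$ is conjugate to $\rev\rho$. Thus a
power of $\sigma$ is symmetric, and Lemma~\ref{lemSymmetric} applies.

Let $h$ be a bounded weight. The weights $h\circ\sigma^n$ are finitely
many, so $h\circ\sigma^n=h\circ\sigma^{n+p}$ for some $n,p\ge1$. In case
(i), the matrix $M(\sigma)^{n+p}-M(\sigma)^n$ is nonsingular, and $h=0$.

In case (ii), we use the Return Theorem of \cite{BDDLPRR}. It states
that in a minimal dendric shift in which all letters of $A$ occur, the
return words to any word $u$ of the language generate $F(A)$. Here a
return word is a factor $x_{[i,j)}$, where $i$ and $j$ are consecutive
occurrences of $u$. For $u$ long enough, $h$ vanishes on these words by
Lemma~\ref{lemWeight}. Hence $h=0$.
\end{proof}

Neither restriction in (i) can be dropped. The matrix of the morphism
$\gamma$ of Example~\ref{exLabbe} has eigenvalues $1$ and $1\pm\sqrt2$.
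That of the morphism of Theorem~\ref{thmCounter} has eigenvalues
$32,0,0$.

The morphism of Theorem~\ref{thmCounter} is not injective on words,
since $\sigma(c)=\sigma(ab)$. We have not determined whether
Theorem~\ref{thmPositive} extends to injective morphisms with a singular
matrix.

\end{document}
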